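\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill\vrule height6pt width6pt depth0pt \medskip}
\newcommand{\qpp}{{\cal Q}}

\title{A short route to the dynamics of Pythagorean triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Romik extended the ternary tree of primitive Pythagorean triples to a
dynamical system on a quarter of the unit circle. He described its digit
expansions, found an infinite invariant measure, and proved that the system
is conservative and ergodic. We give a short proof of all of this. A single
nested sequence of compact intervals produces the point with a prescribed
expansion, and also shows that almost every orbit enters any given set of
positive measure. No induced map is needed, and the only theorem quoted is
Lebesgue's density theorem. The representation of the system by a geodesic
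flow follows from the same formulas.
\end{abstract}

\section{Introduction}

A primitive Pythagorean triple, or PPT, consists of positive integers
$a,b,c$ with $a^2+b^2=c^2$ and $\gcd(a,b)=1$. Berggren \cite{berggren} and
Barning \cite{barning} found that these triples, written as columns, are
generated by three matrices.

{\it \paragraph{Theorem 1.} Let
$$
M_1=\begin{pmatrix}-1&2&2\\-2&1&2\\-2&2&3\end{pmatrix},\quad
M_2=\begin{pmatrix}1&2&2\\2&1&2\\2&2&3\end{pmatrix},\quad
M_3=\begin{pmatrix}1&-2&2\\2&-1&2\\2&-2&3\end{pmatrix},
$$
and let $v_{oe}=(3,4,5)^{\rm t}$, $v_{eo}=(4,3,5)^{\rm t}$. The PPTs are
exactly the products
\begin{equation}\label{eq:product}
M_{d_1}\cdots M_{d_n}v_{d_{n+1}},\qquad n\ge0,\quad
d_1,\ldots,d_n\in\{1,2,3\},\quad d_{n+1}\in\{oe,eo\},
\end{equation}
and each PPT arises once. The last symbol is $oe$ if $a$ is odd, and $eo$ if
$a$ is even.}

\bigskip
Dividing by $c$ identifies the PPTs with the rational points of the arc
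$$ \qpp=\{(x,y): x,y>0,\ x^2+y^2=1\}. $$
Romik \cite{romik} showed that the symbols in \eqref{eq:product} can be read
from an orbit of the map $T:\qpp\to\overline{\qpp}$,
$$ T(x,y)=\left(\frac{|2-x-2y|}{3-2x-2y},\frac{|2-2x-y|}{3-2x-2y}\right). $$
Let $d(x,y)$ be $1$, $2$ or $3$ according as $x/y>4/3$, $3/4<x/y<4/3$ or
$x/y<3/4$, and put $d(3/5,4/5)=oe$, $d(4/5,3/5)=eo$. The \emph{digits} of
$P\in\qpp$ are the values $d_k=d(T^{k-1}P)$, taken for as long as the orbit
stays in $\qpp$. Call an infinite sequence over $\{1,2,3\}$
\emph{admissible} if it is neither eventually constant equal to $1$ nor
eventually constant equal to $3$. The main results of \cite{romik} are the
next two theorems, whose numbers we keep.

{\it \paragraph{Theorem 2.}
\begin{enumerate}
\item[(i)] If $(a,b,c)$ is a PPT and $P=(a/c,b/c)$, then $T^{n+1}P$ is
$(1,0)$ or $(0,1)$ for some $n\ge0$, and the digits $d_1,\ldots,d_{n+1}$ of
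$P$ are the symbols representing $(a,b,c)$ in \eqref{eq:product}.
\item[(ii)] The orbit of an irrational point of $\qpp$ stays in $\qpp$, and
its digits form an admissible sequence.
\item[(iii)] Every admissible sequence is the digit sequence of exactly one
point of $\qpp$, and this point is irrational.
\end{enumerate}}

{\it \paragraph{Theorem 3.} With $ds$ denoting arc length, the measure
$$ d\mu=\frac{ds}{\sqrt{(1-x)(1-y)}} $$
is infinite and $T$-invariant, and $(\qpp,T,\mu)$ is conservative and
ergodic.}

\bigskip
Here \emph{conservative} means that a measurable set $W$ is null whenever
$W,T^{-1}W,T^{-2}W,\ldots$ are pairwise disjoint, and \emph{ergodic} means
that every invariant measurable set is null or has null complement.

Our purpose is to prove Theorems 2 and 3 as simply as we can. Theorem 1 will
be obtained along the way, and so will the two companion results of
\cite{romik}. The first concerns the parametrization
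$$ D(t)=\left(\frac{1-t^2}{1+t^2},\frac{2t}{1+t^2}\right),\qquad
D^{-1}(x,y)=\frac{y}{1+x}, $$
which maps $[0,1]$ bijectively onto $\overline{\qpp}$ and matches rational
numbers with rational points.

{\it \paragraph{Theorem 4.} $D$ conjugates $(\qpp,T,\mu)$ to
$((0,1),\hat T,\nu)$, where\footnote{The June 2004 version of \cite{romik},
to which our references apply, has $1/\sqrt2$ in place of $\sqrt2$. The
constant has no effect on the dynamics.}
\begin{equation}\label{eq:That}
\hat T(t)=\frac{\min(t,|1-2t|)}{\max(t,|1-2t|)},\qquad
d\nu=\frac{\sqrt2\,dt}{t(1-t)}.
\end{equation}
Thus $\hat T$ is the action on $t=n/m$ of the Euclidean algorithm that
replaces $m>n>0$ by the numbers $n$ and $|m-2n|$, in decreasing order.}

\bigskip
The second was deduced in \cite{romik} from work of Aaronson and Denker
\cite{ad}. Let $\Omega$ be the open ideal quadrilateral with vertices
$-1,0,1,\infty$ in the upper half-plane $\mathbb H$, the usual fundamental
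domain of the congruence group $\Gamma(2)$. Let $X$ be the set of unit tangent
vectors of $\mathbb H/\Gamma(2)$ that lift to vectors on $\partial\Omega$
pointing transversally into $\Omega$. Let $\tau$ be the first-return map of
the geodesic flow to $X$.

{\it \paragraph{Theorem 5.} There is an explicit map $E$ from the domain of
$\tau$ onto $\qpp$, extending to $E:X\to\overline{\qpp}$, such that
$E\circ\tau=T\circ E$.}

\bigskip
In \cite{romik}, Theorem 2 is proved by examining derivatives and contraction
in the angular coordinate. The proof of Theorem 3 passes to the first-return
map of $\hat T$ on $(1/5,2/3)$, which has infinitely many branches, and takes
its Markov, expansion and distortion properties from \cite{ad}. It then
applies three results from \cite{aaronson}: a recurrence theorem, an
exactness theorem for Markov maps, and the passage from an induced map back
to the original one. Maps with indifferent fixed points also have a general
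theory, for which see Thaler \cite{thaler}. Among later papers, Panti
\cite{panti} obtains invariant densities from hyperbolic billiards, and Chen,
Dajani, Hu and Kraaikamp \cite{cdhk} construct a natural extension, taking
ergodicity from \cite{romik}. Paige \cite{paige} treats other quadratic forms,
using an extension to find the measure and bounded distortion techniques for
conservativity and ergodicity.

We avoid first-return maps and extensions by making one construction serve
both theorems. The point with given admissible digits is the intersection of
nested M\"obius images of the interval $[1/5,2/3]$. Given any set $B$ of
positive measure, a fixed proportion of each such image is later mapped into
$B$. Hence the points that avoid $B$ form a set with no density point, and
conservativity and ergodicity follow together.

The tools are not new. The factorization of the $M_i$ in section 2.2 is that
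of L\"onnemo \cite{lonnemo} and Conrad \cite{conrad}; see also
\cite{romik,chakim}. The conjugacy $D$ is Romik's, as are the interval
$(1/5,2/3)$ and the remark that a rational point separates any two
expansions. Combining density with a distortion bound goes back to Knopp
\cite{knopp}, and is a familiar way to get both ergodic properties at once
(see for example \cite[Lemma 3]{avilabochi}). Our distortion bound is the
M\"obius case of the Koebe principle. What we contribute is the shorter
argument assembled from these pieces.

Section 2 constructs the expansions and proves Theorems 1 and 2. Section 3
treats the measure and finishes Theorems 3 and 4. Section 4, which is not
needed for the rest, proves Theorem 5.

\section{The expansions}

\subsection{The three branches}

Let $0<t<1$, $(x,y)=D(t)$ and $r=1-2t$. Multiplying out gives
\begin{equation}\label{eq:basic}
(2-x-2y,\ \ 2-2x-y,\ \ 3-2x-2y)=\frac{(r^2-t^2,\ -2rt,\ r^2+t^2)}{1+t^2}.
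\end{equation}
Therefore $T(D(t))=(|r^2-t^2|,2|r|t)/(r^2+t^2)=D(\hat T(t))$, with $\hat T$ as
in \eqref{eq:That}. From now on we identify $t$ with $D(t)$.

The ratio $x/y=(1-t^2)/2t$ is decreasing, and equals $4/3$ at $t=1/3$ and
$3/4$ at $t=1/2$. So these two points have the digits $eo$ and $oe$. They are
mapped to $1$ and $0$, and are the only points mapped out of $(0,1)$. The
other points are described by the following table, whose third row gives the
signs of the first two entries of \eqref{eq:basic}.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccc}
\text{digit }i&1&2&3\\ \hline
\text{interval }I_i&(0,1/3)&(1/3,1/2)&(1/2,1)\\
\text{signs}&(+,-)&(-,-)&(-,+)\\
\hat T(t)&t/(1-2t)&1/t-2&2-1/t\\
\text{inverse branch }F_i(t)&t/(1+2t)&1/(2+t)&1/(2-t)
\end{array}
$$
Each $F_i$ maps $(0,1)$ bijectively onto $I_i$. Hence the points whose digits
begin with $d_1,\ldots,d_n\in\{1,2,3\}$ form the open interval
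$$ C(d_1,\ldots,d_n)=(F_{d_1}\circ\cdots\circ F_{d_n})\big((0,1)\big). $$

\subsection{Rational points}

Put
$$ H=\begin{pmatrix}-1&-2&2\\-2&-1&2\\-2&-2&3\end{pmatrix},\qquad
\begin{array}{l}
U_1={\rm diag}(1,-1,1),\\ U_2={\rm diag}(-1,-1,1),\\ U_3={\rm diag}(-1,1,1).
\end{array} $$
Then $H^2$ is the identity and $M_i=HU_i$. So $M_i^{-1}=U_iH$ is an integer
matrix, and it takes primitive integer vectors to primitive integer vectors.
The left side of \eqref{eq:basic} is $H(x,y,1)^{\rm t}$. By the signs in the
table, a point $P=(x,y)$ with digit $i\in\{1,2,3\}$ therefore satisfies
$$ M_i^{-1}(P,1)^{\rm t}=(3-2x-2y)\,(TP,1)^{\rm t}. $$
Moreover $0<3-2x-2y<1$, by \eqref{eq:basic} and $|r|<1$. If $P$ is rational
and $v(P)$ denotes its PPT, it follows that
$$ v(P)=M_i\,v(TP), $$
and that $v(TP)$ has a smaller hypotenuse than $v(P)$. This descent must
stop, so after some $n\ge0$ steps we meet the digit $oe$ or $eo$. Then
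$T^{n+1}P$ is $(1,0)$ or $(0,1)$, and $v(P)$ is the product
\eqref{eq:product} formed from the digits of $P$.

Conversely, any symbols $d_1,\ldots,d_{n+1}$ as in \eqref{eq:product} are the
digits of a rational point, namely the image of $1/2$ or $1/3$ under
$F_{d_1}\circ\cdots\circ F_{d_n}$. So their product is the PPT of that point,
and it determines the symbols. Finally, each $M_i$ is the identity modulo $2$,
so the parity of $a$ decides between $oe$ and $eo$. This proves Theorem 1 and
Theorem 2(i).

\subsection{Irrational points}

The branches of $\hat T$ take irrationals to irrationals. Thus an irrational
orbit misses $1/3$ and $1/2$, and has infinitely many digits. For runs of
length $k$, induction gives
\begin{equation}\label{eq:runs}
C(1,\ldots,1)=\Big(0,\frac1{2k+1}\Big),\qquad
C(3,\ldots,3)=\Big(\frac k{k+1},1\Big).
\end{equation}
Both families have empty intersection, so no iterate of the point has all its
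digits equal to $1$, or all equal to $3$. This is Theorem 2(ii).

By \eqref{eq:runs}, removing $C(1,1)$ and $C(3,3)$ from $(0,1)$ leaves the
compact interval
$$ K=[1/5,2/3]. $$
The next lemma contains Theorem 2(iii), and is also the basis of section 3.2.

{\it \paragraph{Lemma 6.} Let $(d_k)$ be admissible, and put
$g_n=F_{d_1}\circ\cdots\circ F_{d_n}$. Exactly one $t\in(0,1)$ has the digits
$(d_k)$. It is irrational, and for suitable $n_1<n_2<\cdots$ the intervals
$g_{n_j}(K)$ contain $t$ and have lengths tending to $0$.}

\paragraph{Proof.} Write $C_n=C(d_1,\ldots,d_n)$. By admissibility, there are
infinitely many $n$ for which $(d_{n+1},d_{n+2})$ is neither $(1,1)$ nor
$(3,3)$. For these $n$ we have $C(d_{n+1},d_{n+2})\subset K$, and so
$$ C_{n+2}\subset g_n(K)\subset C_n. $$
Choose $n_1<n_2<\cdots$ among them, with gaps of at least $2$. The compact
intervals $g_{n_j}(K)$ are then nested. Their intersection is a non-empty
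interval, equal to $\bigcap_nC_n$, the set of points with the digits $(d_k)$.
By Theorem 2(i) it contains no rational number. It is therefore a single
irrational point, and the lengths tend to $0$. \qed

\section{The invariant measure}

\subsection{Invariance}

From $ds=2\,dt/(1+t^2)$ and $(1-x)(1-y)=2t^2(1-t)^2/(1+t^2)^2$ we see that
$\mu$ corresponds to $\nu$. With $\phi(t)=t/(1-t)$ we have
$d\nu=\sqrt2\,d\log\phi$, so $\nu$ is infinite. Now
$$ \frac{\phi(F_1(t))\,\phi(F_3(t))}{\phi(F_2(t))}
=\frac{t}{1+t}\cdot\frac1{1-t}\cdot(1+t)=\phi(t). $$
Since $F_1,F_3$ increase and $F_2$ decreases, for $0<\alpha<\beta<1$ this
gives
$$ \nu\big(\hat T^{-1}[\alpha,\beta]\big)
=\sqrt2\,\Big[\log\phi\circ F_1-\log\phi\circ F_2+\log\phi\circ F_3
\Big]_\alpha^\beta=\nu\big([\alpha,\beta]\big). $$
Hence $\nu$ is invariant. Together with section 2.1, this proves Theorem 4.

\subsection{Conservativity and ergodicity}

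Lebesgue measure, written $|\cdot|$, has the same null sets as $\nu$. We use
Lebesgue's density theorem \cite[Chapter 7]{rudin}: if $N\subset\mathbb R$ is
measurable, then for almost every $t\in N$ we have $|J\setminus N|/|J|\to0$
as $J$ runs through non-degenerate intervals containing $t$ with $|J|\to0$.

Let $g$ be any composition of the $F_i$. It is a M\"obius map with no pole on
$[0,1]$, so $|g'|=\ell^{-2}$ for an affine function $\ell$ that is positive on
$[0,1]$. Put $L=\ell(0)+\ell(1)$. For $t\in K$, the value
$\ell(t)=(1-t)\ell(0)+t\ell(1)$ lies between $L/5$ and $L$. Thus
$L^{-2}\le|g'|\le25L^{-2}$ on $K$, and since $|K|<1$,
\begin{equation}\label{eq:proportion}
\frac{|g(A)|}{|g(K)|}\ge\frac{|A|}{25}\qquad
\text{for every measurable }A\subset K.
\end{equation}

{\it \paragraph{Lemma 7.} If $B\subset(0,1)$ has positive measure, then for
almost every $t$ there is an $n\ge1$ with $\hat T^n(t)\in B$.}

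\paragraph{Proof.} Let $N$ be the measurable set of irrational points for
which there is no such $n$. The set $A=F_2(B)$ lies in $K$ and has positive
measure. Take any $t\in N$. Its digits are admissible, so Lemma 6 gives
intervals $g_{n_j}(K)$ that shrink to $t$. The subset $g_{n_j}(A)$ of
$g_{n_j}(K)$ is mapped into $B$ by $\hat T^{n_j+1}$, and so misses $N$. By
\eqref{eq:proportion} it fills a proportion at least $|A|/25$ of
$g_{n_j}(K)$. So the conclusion of the density theorem fails at every point of
$N$, and therefore $|N|=0$. \qed

If $W,\hat T^{-1}W,\hat T^{-2}W,\ldots$ are disjoint, then no point of $W$
returns to $W$, and Lemma 7 forces $|W|=0$. If $B$ is invariant and $|B|>0$,
then $B$ agrees up to a null set with $\bigcup_{n\ge1}\hat T^{-n}B$, which
has null complement by Lemma 7. Thus the system is conservative and ergodic,
and Theorem 3 is proved.

\section{The geodesic flow}

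Formula \eqref{eq:That} also yields Theorem 5. The factor below is the one
behind \cite{ad} and \cite{romik}, and the folding by symmetries appears in
\cite{panti}. For $\omega\in X$, let $\xi(\omega)\in\mathbb R\cup\{\infty\}$
be the forward endpoint of the geodesic determined by its inward lift to
$\partial\Omega$. Define
$$ \rho(\xi)=\min(|\xi|,1/|\xi|),\qquad E=D\circ\rho\circ\xi, $$
with $\rho(0)=\rho(\infty)=0$. The geodesic leaves $\Omega$ exactly when
$\xi(\omega)$ is not a vertex. So $\tau(\omega)$ is defined exactly when
$E(\omega)\in\qpp$. Every $t\in(0,1)$ is the endpoint of a geodesic entering
$\Omega$ through the side ${\rm Re}\,z=-1$, so all points of $\qpp$ are
attained.

The isometries $z\mapsto-\bar z$ and $z\mapsto1/\bar z$ preserve $\Omega$ and
$\rho$, and normalize $\Gamma(2)$. The group they generate is transitive on
the four boundary arcs between the vertices. In checking $E\circ\tau=T\circ E$
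we may therefore assume that $t=\xi(\omega)\in(0,1)$. The geodesic then leaves
$\Omega$ through the side joining $0$ and $1$. The element
$z\mapsto z/(1-2z)$ of $\Gamma(2)$ carries this side to the side joining $0$
and $-1$, and turns the outgoing vector into an incoming one. Hence
$\xi(\tau\omega)=t/(1-2t)$, and \eqref{eq:That} gives
$\rho(\xi(\tau\omega))=\hat T(t)$. Applying $D$ proves Theorem 5.

\end{document}
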